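\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Short Proofs for Voting with Coarse Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leung, Lui, and Pass studied voters who regard the other ballots as i.i.d. They
showed that if all such beliefs are allowed, an anonymous strategy-proof rule
that is unanimous up to error $\eps$ lies within $O(\eps)$ of random
dictatorship, and that if beliefs are coarse, variants of plurality and
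instant-runoff voting become strategy-proof in large elections. We give short,
self-contained proofs of both halves of this result. For the first, an exact
averaging identity replaces the original chain of approximations and gives the
bound $3\eps$, whose constant is optimal. For the second, a single event
determines the whole course of the elimination, for both rules at once.
\end{abstract}

\section{Introduction}

With three or more candidates, it is hard to give voters a reason to be honest.
The Gibbard-Satterthwaite theorem \cite{Gib73,Sat75} leaves only dictatorships
among onto deterministic rules, and Gibbard \cite{Gib77} showed that Pareto
efficient randomized rules can do no more than draw the dictator by lot. These
theorems allow a manipulator to know every other ballot. McLennan \cite{McL11}
proved that, for anonymous rules, random dictatorship is still forced when she
knows only a distribution from which the other ballots are drawn independently.
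Leung, Lui, and Pass \cite{LLP14} showed that his conclusion survives small
failures of efficiency, with error $O(m\eps)$ for $m$ candidates. We prove this
in a sharper form.

\begin{theorem}[Informal]
With at least three candidates, an anonymous rule that is strategy-proof for all
i.i.d.\ beliefs, and is unanimous up to error $\eps$, is $3\eps$-close to random
dictatorship.
\end{theorem}

\paragraph{Coarse beliefs.}
The central result of \cite{LLP14} is that the obstacle disappears if the
probabilities in a belief lie on a grid of mesh at least $\alpha$, distinct
utilities differ by at least $\alpha$, and the number of voters exceeds a
polynomial in $1/\alpha$.

\begin{theorem}[Informal]
Repeated plurality elimination and approximate instant-runoff voting, each
altered with exponentially small probability, are exactly strategy-proof in
large elections with coarse i.i.d.\ beliefs. They violate Pareto efficiency only
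with exponentially small probability.
\end{theorem}

Random dictatorship is itself strategy-proof and efficient, so the substance of
this theorem lies in the particular rules. We prove it for the rules of
\cite{LLP14}, with the same rate and the same efficiency guarantees.

\subsection{Our Proofs}

\paragraph{The positive result.}
Both rules eliminate candidates by asking questions of one kind: among the
candidates in $S$, does $a$ lead $b$ by more than a threshold? The number of
possible questions does not grow with the electorate. A voter with a coarse
belief can therefore predict all the answers at once, and expects to face a
plurality vote among a fixed set of equally popular candidates. There, honesty
is optimal by symmetry. The small chance that her prediction fails is outweighed
by occasionally letting a random voter decide between a random pair.

The rules, and the plan of combining concentration with a rare punishment, come
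from \cite{LLP14}. The saving is in the analysis: we need no round-by-round
argument, no separate treatment of each rule, and no sorting argument for the
punishment.

\paragraph{The impossibility result.}
The original proof takes two structural properties from \cite{McL11,Gib77}. It
then shows in turn that the rule is nearly tops-only, that a candidate's chance
nearly depends only on its own first-place count, that this dependence is nearly
the same for all candidates, and that it is nearly additive. A doubling argument
converts near additivity into near linearity.

We skip all of these steps. Fix a candidate $x$. From its winning probability we
subtract its winning probabilities at two modified profiles, in each of which it
is Pareto dominated. The difference is \emph{exactly} a sum of one term per
voter. By anonymity it is therefore an average of its values at profiles of
identical ballots, where unanimity can be applied directly. The constant $3$
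counts the three terms of this difference.

\subsection{Other Related Work}

The impossibility theorem of \cite{LLP14} also appeared separately, with the
same argument, in \cite{LLP15}. Our Lemma~\ref{lem:local} is due to McLennan
\cite{McL11}, following Gibbard \cite{Gib77}; we include a proof.
Lemma~\ref{lem:lines} is a version, without sign conditions, of Gibbard's
decomposition into unilateral and duple rules. The closest treatment of that
decomposition is by Farace \cite{Far26}, who writes profiles as zero-one
matrices and uses the commutation of two voters' swaps, as we do. He considers
fully strategy-proof rules and exact unanimity. Brandt, Lederer, and Romen
\cite{BLR22} prove a robust random dictatorship theorem under approximate Pareto
efficiency, also for fully strategy-proof rules. What we add is the three-term
identity of Section~\ref{sec:imp} and the resulting sharp bound.

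Mixing in a strictly truthful rule to remove small incentives to lie is an idea
of Birrell and Pass \cite{BP11}; see also N\'u\~nez and Pivato \cite{NP16} for
large electorates. The punishing rule is the randomized Borda rule, and its
description by pairwise comparisons is well known (see \cite{Bar79,BLR22}).

\subsection{Outline of Paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:pos}
and~\ref{sec:imp} prove the positive and the negative result, and are
independent of each other. The five lemmas they use are proved in the
appendices. The only result quoted without proof is Hoeffding's inequality.

\section{Preliminaries}\label{sec:prelim}

There are $n$ voters and a set $\C$ of $m\ge2$ candidates. A \emph{ballot} is a
strict ranking of $\C$, and $\P$ is the set of ballots. A \emph{voting rule} $v$
assigns to each profile $\vec P=(P_1,\dots,P_n)\in\P^n$ a lottery over $\C$, in
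which $x$ has probability $v(x,\vec P)$. The rule is \emph{anonymous} if
permuting the ballots does not change the lottery. It is \emph{$\eps$-Pareto
efficient} if $v(y,\vec P)\le\eps$ whenever some candidate is above $y$ on every
ballot. Under \emph{random dictatorship}, $v_{dict}(x,\vec P)$ is the fraction
of ballots that rank $x$ first.

Hoeffding's inequality \cite{Hoe63} states that a sum $D$ of $N$ independent
random variables with values in $[-1,1]$ satisfies
$\Pr[|D-\E D|\ge s]\le2e^{-s^2/(2N)}$ for all $s>0$.

\subsection{Strategy-Proofness with respect to Beliefs}

A \emph{belief} is a distribution $\phi$ on $\P$. A utility function
$u:\C\to[0,1]$ is \emph{consistent} with a ballot if $u(x)>u(y)$ exactly when
the ballot ranks $x$ above $y$.

\begin{definition}
A rule $v$ is \emph{strategy-proof w.r.t.\ $\phi$} if
\begin{equation}\label{eq:sp}
\E[u(v(\vec P_{-i},P_i))]\ \ge\ \E[u(v(\vec P_{-i},P_i'))],
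\qquad \vec P_{-i}\sim\phi^{n-1},
\end{equation}
for all voters $i$, ballots $P_i,P_i'$, and utility functions $u$ consistent
with $P_i$.
\end{definition}

\section{Large-Scale Strategy-Proofness under Coarse Beliefs}\label{sec:pos}

A belief is \emph{$\alpha$-coarse} if all its probabilities are integer
multiples of one number $\beta\ge\alpha$; this forces $\alpha\le1$. A utility
function is \emph{$\alpha$-coarse} if its distinct values differ by at least
$\alpha$.

\begin{definition}[\cite{LLP14}]
A rule is \emph{large-scale strategy-proof w.r.t.\ coarse i.i.d.\ beliefs}, with
\emph{rate} a polynomial $p$, if for all $\alpha>0$ and $n\ge p(1/\alpha)$,
inequality \eqref{eq:sp} holds whenever $\phi$ and $u$ are $\alpha$-coarse.
\end{definition}

\subsection{The Voting Rules}

Fix $0<\delta<1/2$ and put $t=n^{1/2+\delta}$. For $a\in S\subseteq\C$, let
$N_S(a)$ count the ballots on which $a$ is the highest member of $S$. For
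$a,b\in S$, say that \emph{$a$ leads $b$ in $S$} if $N_S(a)-N_S(b)>t$. In this
language the rules of \cite{LLP14} read as follows.

\begin{description}
\item[Stage 1:] Start from $S=\C$. The rule $v_{pl}$ (repeated plurality
elimination) deletes all members of $S$ that are led by someone in $S$. The rule
$v_{irv}$ (approximate instant-runoff) deletes all members that lead no one in
$S$. In both cases, repeat until no member of $S$ leads another.
\item[Stage 2:] Elect the $a\in S$ with the largest $N_S(a)$, breaking ties
uniformly at random.\footnote{The tie-breaking is left unspecified in
\cite{LLP14}, but it cannot be arbitrary. Take the belief that is uniform on
$abc,bca,cab$, and break ties for $a$ if some ballot reads $acb$ and against $a$
otherwise. When $3$ divides $n$, a three-way tie has probability $\Theta(1/n)$,
so a voter with ranking $abc$ gains more by reporting $acb$ than an
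exponentially rare punishment can take away.}
\end{description}

The rule $v_{punish}$ draws a uniform voter and elects her $j$th choice with
probability $(m-j)/\binom m2$. Put $q=e^{-n^{2\delta}/16}$, and for any rule $v$
write $v'=(1-q)\,v+q\,v_{punish}$.

\begin{theorem}\label{thm:pos}
The rules $v_{pl}'$ and $v_{irv}'$ are anonymous and have the following
properties.
\begin{enumerate}
\item Both are large-scale strategy-proof w.r.t.\ coarse i.i.d.\ beliefs, with
rate $p(x)=n_0+(3x)^{\lceil1/(1/2-\delta)\rceil}$, where $n_0$ depends only on
$m$ and $\delta$.
\item Both are $q$-Pareto efficient.
\item With probability at least $1-q$, the winner under $v_{pl}'$ has a
first-place count within $n^{1/2+\delta}$ of the largest one.
\end{enumerate}
\end{theorem}

\subsection{Achieving Strategy-Proofness}

Given a belief $\phi$, let $\pi_S(a)$ be the probability that $a$ is the highest
member of $S$ on a ballot drawn from $\phi$. The first lemma says that a voter
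can predict every lead.

\begin{lemma}\label{lem:leads}
Let $\phi$ be $\alpha$-coarse, with $n\alpha\ge3t$. With probability at least
$1-m^22^{m+1}q^2$ over $\vec P_{-i}\sim\phi^{n-1}$, the following holds for all
ballots of voter $i$, all $S\subseteq\C$, and all $a,b\in S$:
\[
a\text{ leads }b\text{ in }S\quad\Longleftrightarrow\quad\pi_S(a)>\pi_S(b).
\]
\end{lemma}

The other two lemmas deal with Stage 2 and with the punishment.

\begin{lemma}\label{lem:plur}
If $\pi_A$ is constant on a nonempty set $A\subseteq\C$, then plurality on $A$
with uniform tie-breaking is strategy-proof w.r.t.\ $\phi$.
\end{lemma}

\begin{lemma}\label{lem:punish}
Let $w$ be strategy-proof w.r.t.\ $\phi$. Suppose that for each ballot of voter
$i$, with $\vec P_{-i}\sim\phi^{n-1}$, the winners under $v$ and $w$ can be
coupled to agree with probability at least $1-\eta$. If $q\alpha\ge m^2n\eta$,
then $v'$ satisfies \eqref{eq:sp} for voter $i$ and all $\alpha$-coarse $u$.
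\end{lemma}

See Appendix~\ref{app:pos} for the three proofs. Lemma~\ref{lem:punish} holds
for any $q\in[0,1]$, and takes the place of both the general framework and the
mixing lemma of \cite{LLP14}.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Anonymity is clear. Let $v$ be $v_{pl}$ or $v_{irv}$, and choose $n_0$ so that
$m^42^{m+1}n^2q\le1$ for all $n\ge n_0$.

For Property 1, let $\phi$ be $\alpha$-coarse and $n\ge p(1/\alpha)$. Then
$n^{1/2-\delta}\ge3/\alpha$, that is, $n\alpha\ge3t$. Run Stage 1 with ``$a$
leads $b$ in $S$'' replaced by ``$\pi_S(a)>\pi_S(b)$'', and call the output $A$.
By the stopping condition, $\pi_A$ is constant on $A$, so plurality on $A$ is
strategy-proof w.r.t.\ $\phi$ by Lemma~\ref{lem:plur}. By Lemma~\ref{lem:leads},
except with probability $\eta=m^22^{m+1}q^2$, the real Stage 1 receives the same
answers whatever voter $i$ reports, and then $v$ is plurality on $A$. Finally
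$m^2n\eta\le q/n\le q\alpha$, so Lemma~\ref{lem:punish} applies.

For Property 2, suppose $x$ is above $y$ on every ballot. While both are in $S$
we have $N_S(y)=0\le N_S(x)$, so any round that deletes $x$ also deletes $y$.
Thus if $y$ reaches Stage 2, then so does $x$, and $y$ receives no votes. Hence
$v$ never elects $y$, and $v'$ does so with probability at most $q$.

For Property 3, the winner under $v_{pl}$ is led by no one in $\C$.
\end{proof}

\section{Impossibility under All i.i.d.\ Beliefs}\label{sec:imp}

\begin{definition}[\cite{McL11,LLP14}]
A rule $v$ is \emph{weakly strategy-proof} if it is strategy-proof w.r.t.\ every
belief. It satisfies \emph{$\eps$-super-weak unanimity} if each candidate $x$
has $v(x,\vec P)\ge1-\eps$ at some profile $\vec P$ in which all ballots rank
$x$ first.
\end{definition}

\begin{theorem}\label{thm:imp}
Let $m\ge3$, and let $v$ be anonymous, weakly strategy-proof, and
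$\eps$-super-weakly unanimous. Then $|v(x,\vec P)-v_{dict}(x,\vec P)|\le3\eps$
for every candidate $x$ and every profile $\vec P$.
\end{theorem}

The case $\eps=0$ contains McLennan's impossibility theorem. In the next two
lemmas, $v$ is any anonymous weakly strategy-proof rule.

\begin{lemma}\label{lem:local}
For each candidate $x$, the probability $v(x,\vec P)$ depends only on which
candidates each voter ranks above $x$.
\end{lemma}

Fix $x$. Encode a profile as a zero-one matrix $M$ with a row $M_i$ for each
voter $i$ and a column for each candidate $y\ne x$, where $M_{iy}=1$ if $i$
ranks $y$ above $x$. Every such matrix arises from some profile, and by
Lemma~\ref{lem:local} we may write $v(x,\vec P)=f(M)$. Like any real function of
bits, $f$ has a unique expression as a multilinear polynomial in the entries of
$M$.

\begin{lemma}\label{lem:lines}
Each monomial of $f$ uses entries from a single row or from a single column.
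\end{lemma}

See Appendix~\ref{app:imp} for the two proofs.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
By Lemma~\ref{lem:local}, a candidate ranked first by everyone wins with
probability at least $1-\eps$ at \emph{every} such profile. A matrix whose
column $z$ consists of ones arises from a profile in which everyone ranks $z$
first. Hence
\begin{equation}\label{eq:unan}
f(0)\in[1-\eps,1],\qquad
f(M)\in[0,\eps]\ \text{ if $M$ has a column of ones.}
\end{equation}

Choose $y\neq x$. Obtain $M'$ from $M$ by filling column $y$ with ones, and
obtain $M''$ from $M$ by filling all the other columns with ones. Since $m\ge3$,
each has a column of ones. Define
\[
g(M)=f(M)-f(M')-f(M'').
\]
A monomial within one row contributes to $g$ a function of that row. A monomial
within one column contributes a constant, since on that column one of $M',M''$
agrees with $M$ and the other consists of ones. So Lemma~\ref{lem:lines} gives
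$g(M)=\sum_jg_j(M_j)$ for some functions $g_1,\dots,g_n$. By anonymity, $g$ is
unchanged when the rows are permuted. Averaging over the $n$ cyclic shifts of
the rows gives
\begin{equation}\label{eq:avg}
g(M)=\frac1n\sum_{i=1}^n\sum_{j=1}^ng_j(M_i)
    =\frac1n\sum_{i=1}^ng(M_i,\dots,M_i).
\end{equation}

A matrix with identical rows is either zero or has a column of ones. So by
\eqref{eq:unan}, the term $g(M_i,\dots,M_i)$ lies in $[1-3\eps,1]$ if $M_i=0$,
and in $[-2\eps,\eps]$ otherwise. The zero rows are the voters who rank $x$
first, so \eqref{eq:avg} yields
\[
g(M)-v_{dict}(x,\vec P)\in[-3\eps,\eps].
\]
Adding $f(M)-g(M)=f(M')+f(M'')\in[0,2\eps]$ proves the theorem.
\end{proof}

\begin{example}[{\bf The constant $3$ is optimal}]
Let $\C=\{a,b,c\}$ and $0<\eps\le1/3$. With probability $1-3\eps$, run
$v_{dict}$. Otherwise draw a uniform pair of candidates and elect the
alphabetically earlier one, unless all voters prefer the later one. This rule is
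anonymous and strategy-proof, and it elects a unanimous favorite with
probability $1-\eps$. If $n-1$ voters rank $c$ first and one ranks it last, then
$c$ wins neither of its pairs. Its probability thus falls short of that under
$v_{dict}$ by $3\eps(1-1/n)$.
\end{example}

\begin{thebibliography}{LLP15}

\bibitem[Bar79]{Bar79} S. Barber\`a. Majority and positional voting in a
probabilistic framework. \emph{Review of Economic Studies} 46 (1979), 379--389.

\bibitem[BP11]{BP11} E. Birrell and R. Pass. Approximately strategy-proof
voting. \emph{IJCAI}, 2011.

\bibitem[BLR22]{BLR22} F. Brandt, P. Lederer, and R. Romen. Relaxed notions of
Condorcet-consistency and efficiency for strategyproof social decision schemes.
\emph{AAMAS}, 2022. arXiv:2201.10418.

\bibitem[Far26]{Far26} G. Farace. Rows and columns: Gibbard's theorems on
restricted domains. arXiv:2612.31716, 2026.

\bibitem[Gib73]{Gib73} A. Gibbard. Manipulation of voting schemes: A general
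result. \emph{Econometrica} 41 (1973), 587--601.

\bibitem[Gib77]{Gib77} A. Gibbard. Manipulation of schemes that mix voting with
chance. \emph{Econometrica} 45 (1977), 665--681.

\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of
bounded random variables. \emph{Journal of the American Statistical Association}
58 (1963), 13--30.

\bibitem[LLP14]{LLP14} S. Leung, E. Lui, and R. Pass. Voting with coarse
beliefs. arXiv:1405.5827, 2014. Conference version in \emph{ITCS}, 2015.

\bibitem[LLP15]{LLP15} S. Leung, E. Lui, and R. Pass. Stronger impossibility
results for strategy-proof voting with i.i.d.\ beliefs. arXiv:1504.02514, 2015.

\bibitem[McL11]{McL11} A. McLennan. Manipulation in elections with uncertain
preferences. \emph{Journal of Mathematical Economics} 47 (2011), 370--375.

\bibitem[NP16]{NP16} M. N\'u\~nez and M. Pivato. Truth-revealing voting rules
for large populations. \emph{COMSOC}, 2016.

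\bibitem[Sat75]{Sat75} M. A. Satterthwaite. Strategy-proofness and Arrow's
conditions: Existence and correspondence theorems for voting procedures and
social welfare functions. \emph{Journal of Economic Theory} 10 (1975), 187--217.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:pos}}\label{app:pos}

\begin{proof}[Proof of Lemma~\ref{lem:leads}]
Since $\alpha\le1$, the hypothesis gives $t\ge n^{1/2-\delta}\ge3$. Fix $S,a,b$,
and put $\mu=\pi_S(a)-\pi_S(b)$. Coarseness gives $\mu\le0$ or $\mu\ge\alpha$.
The other voters' contribution to $N_S(a)-N_S(b)$ is a sum of $n-1$ independent
variables in $[-1,1]$, each of mean $\mu$. By Hoeffding's inequality it is
within $t/2$ of $(n-1)\mu$, except with probability at most
$2e^{-t^2/(8n)}=2q^2$. Voter $i$ changes the total by at most $1$. So outside
this exceptional event, the total is at most $t/2+1\le t$ if $\mu\le0$, and at
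least $(n-1)\alpha-t/2-1\ge5t/2-2>t$ if $\mu\ge\alpha$. Take a union bound over
the at most $m^22^m$ triples $(S,a,b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plur}]
Assume $|A|\ge2$, as otherwise there is nothing to prove. The other voters'
votes are independent and uniform on $A$. By symmetry there are numbers
$r_0,r_1$ such that, whichever $b\in A$ receives voter $i$'s vote, $b$ wins with
probability $r_1$ and each other member of $A$ wins with probability $r_0$.
Moving a vote to a candidate cannot hurt that candidate, so $r_1\ge r_0$. Her
expected utility is $r_0\sum_{a\in A}u(a)+(r_1-r_0)u(b)$, which is maximized by
her true favorite in $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:punish}]
For each report, the expected utilities under $v$ and $w$ differ by at most
$\eta$, so a lie gains at most $2\eta$ under $v$. A voter's $j$th choice is the
higher member of exactly $m-j$ pairs. Thus $v_{punish}$ draws a uniform voter
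and a uniform pair, and elects the member of the pair that she ranks higher. A
lie helps on no draw. It reverses at least one pair, and costs at least $\alpha$
when that pair and the liar are drawn. Its net gain under $v'$ is therefore at
most
\[
2\eta-\frac{q\alpha}{n\binom m2}\ \le\ 2\eta-\frac{2q\alpha}{nm^2}\ \le\ 0.
\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:imp}}\label{app:imp}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Suppose two ballots $R,R'$ both rank the members of a set $B$ above all other
candidates. Put
\[
h(\vec P_{-i})=\sum_{b\in B}
\bigl(v(b,(\vec P_{-i},R))-v(b,(\vec P_{-i},R'))\bigr).
\]
The indicator of $B$ is a limit of utility functions consistent with $R$, and
also of ones consistent with $R'$. Applying \eqref{eq:sp} in both directions
gives $\E[h(\vec P_{-i})]=0$ for every $\phi$. This expectation is a homogeneous
polynomial in the numbers $\phi(P)$. It vanishes on the simplex, hence on the
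positive orthant, hence identically. By anonymity, $h$ depends only on how often
each ballot occurs, so each value of $h$, multiplied by a positive multinomial
coefficient, is a coefficient of this polynomial. Thus $h=0$.

Now let $R,R'$ have the same set $U$ of candidates above $x$. Taking
$B=U\cup\{x\}$ and $B=U$ and subtracting shows that replacing $R$ by $R'$ does
not change the probability of $x$. Replace the ballots one at a time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Take entries $(i,y)$ and $(j,z)$ with $i\ne j$ and $y\ne z$, and fix all other
entries. Choose ballots with $x,y$ adjacent for voter $i$ and $x,z$ adjacent for
voter $j$, so that swapping these pairs flips the two entries. Let
$\Delta_i,\Delta_j$ be the corresponding difference operators on functions of
the four resulting profiles. By Lemma~\ref{lem:local}, an adjacent swap affects
only the probabilities of the two swapped candidates. Since probabilities sum to
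one, $\Delta_iv(x,\cdot)=-\Delta_iv(y,\cdot)$, and since $y\notin\{x,z\}$,
$\Delta_jv(y,\cdot)=0$. Therefore
\[
\Delta_j\Delta_iv(x,\cdot)=-\Delta_i\Delta_jv(y,\cdot)=0.
\]
This says that the multilinear polynomial
$\partial^2f/\partial M_{iy}\,\partial M_{jz}$ vanishes at every zero-one point.
Hence it is zero, and no monomial of $f$ contains both entries.

So any two entries of a monomial share a row or a column. If some two share a
row, then all lie in that row, since an entry outside it cannot share a column
with both. Otherwise all lie in one column.
\end{proof}

\end{document}
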